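\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage[centering,totalwidth=390pt,totalheight=580pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,stmaryrd,url}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Top}{\cat{Top}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Fil}{\cat{Fil}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\st}[1]{{}^\ast\!{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbf U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Op}{\mathcal O}
\renewcommand{\phi}{\varphi}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
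\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[subsection]{Definition}
\newtheorem{Ex}[subsection]{Example}
\newtheorem{Exs}[subsection]{Examples}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A topos containing all topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The toposes that have been proposed as replacements for the category
  $\Top$ of topological spaces contain only some of its objects. We
  construct a locally small elementary topos which contains $\Top$ as
  a full subcategory, closed under finite limits, finite coproducts,
  and the gluing of finite open or closed covers. This topos can be
  given all limits and colimits below any prescribed cardinality, and
  no more can be asked: a complete topos does not admit even a
  conservative left exact functor from $\Top$. We also show that a
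  topological category over a Grothendieck topos has a full left exact
  embedding into a Grothendieck topos just when it has a small dense
  subcategory; and that a locally cartesian closed full subcategory of
  $\Top$ consists entirely of discrete spaces, or entirely of
  indiscrete ones.
\end{abstract}

\maketitle

\section{Introduction}

Categorical topology owes a good deal to the shortcomings of the
category $\Top$. Garner's paper~\cite{Garner} starts from a list of
them: $\Top$ fails to be regular, coherent, locally presentable or
cartesian closed. There are two standard remedies, to shrink $\Top$ or
to enlarge it, and many of the problems of the subject concern one or
the other~\cite{HerrlichHusek}. The best that could come of an
enlargement is a topos, since this would have the exactness and
closure properties of the category of sets. The question of whether
there are toposes in topology goes back at least to
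Wyler~\cite{Wyler}, and has received many partial answers.

Each of these gives something up. One may restrict the spaces:
Johnstone's topological topos~\cite{JohnstoneTop} contains the
sequential spaces, the topos of $\kappa$-condensed sets~\cite{Scholze}
contains the $\kappa$-compactly generated ones, and the countably
based $T_0$-spaces embed in a realizability topos~\cite{BBS}. One may
keep all spaces and give up the subobject classifier, as with the
quasitopos of pseudotopological spaces~\cite{Wyler}, or the locally
cartesian closed exact completion of $\Top$~\cite{CarboniRosolini}. Or
one may give up small hom-sets, by taking sheaves with values in a
larger universe. As far as we know, it has not been determined whether
any such sacrifice is necessary.

Our main result, Theorem~\ref{thm:main}, is that none of these three
is. There is an elementary topos, with small hom-sets, containing the
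category of \emph{all} topological spaces as a full subcategory. The
embedding preserves finite limits, finite coproducts, the gluing of
finite open or closed covers, and open quotients. The same method
embeds uniform spaces, convergence spaces and their relatives in a
topos, though there are topological categories with small fibres for
which this is impossible.

The difficulty is that a fixed space bears relations to arbitrarily
large ones, and in a topos these relations give rise to subobjects of
a fixed object, of which there may only be a small set. We deal with
this by replacing each space with its enlargement in a saturated
nonstandard universe, carrying Robinson's
$Q$-topology~\cite{Robinson}. The enlargements are bounded in size,
and so lie in a single category of sheaves, whose hom-sets are however
large. Inside this we keep only what is definable in higher-order
logic. A relative form of Henson's isomorphism property~\cite{Henson}
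shows that, from the point of view of any fixed space, there is only a
small set of different enlargements; this makes the hom-sets small. A
separate argument shows that the definable maps between enlargements
are just the continuous maps between the original spaces.

There is a price, and we can say exactly what it is. By the main
theorem of~\cite{Garner}, topological functors are total enriched
categories, so that the classical enlargements of $\Top$ are complete
in the strongest sense. Our topos can be made to have all limits and
colimits of size less than any given cardinal; but we show in
Theorem~\ref{thm:incomplete} that a topos containing $\Top$, closed
under finite limits, is never complete. In particular it is never a
Grothendieck topos. For these we prove more, determining in
Theorem~\ref{thm:groth} precisely which topological categories they can
contain; the answer is in terms of density in the enriched sense
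of~\cite{Garner}. These results concern arbitrary functors, and not
merely restricted Yoneda embeddings.

Finally we turn to the other remedy, that of shrinking $\Top$. Here
nothing comparable can be achieved: by Theorem~\ref{thm:lccc}, the
only locally cartesian closed full subcategories of $\Top$ are trivial
ones. Herrlich~\cite{Herrlich} obtained a negative result of this kind
for subcategories which are themselves topological over $\Set$; we
need no hypothesis on the subcategory at all.

\section{A nonstandard universe}\label{sec:ns}

We work in ZFC with a Grothendieck universe $\U$ containing $\N$, and
call a set \emph{small} if it is in bijection with an element of $\U$.
The objects of $\Set$ and $\Top$ are the sets and spaces in $\U$. As
in~\cite{Garner}, a category may have a large set of objects, but must
have small hom-sets; the only exceptions are the auxiliary categories
of Section~\ref{sec:sheaves}, and those explicitly called large. By a
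\emph{topos} we mean an elementary topos, so that each object of a
topos has only a small set of subobjects. An \emph{embedding} is a
fully faithful functor, and a \emph{left exact} functor is one
preserving finite limits.

We begin with the model theory that we will need;
see~\cite{ChangKeisler} for background.

\begin{Defn}
  Regard $\U$ as a structure for the language with the symbol $\in$
  and a constant for each element of $\U$. Fix an elementary chain
  \[
    \U = M_0 \prec M_1 \prec M_2 \prec \cdots
  \]
  in which each $M_{n+1}$ is $\abs{M_n}^+$-saturated, and let $M$ be
  its union. For $X \in \U$ we write $\st X$ for the set of all
  $a \in M$ with $M \models a \in X$, and similarly for functions and
  relations. A subset of $\st X$ is \emph{internal} if it is given by
  an element of $\st{(PX)}$, and a function $\st X \to \st Y$ is
  \emph{internal} if it is given by an element of $\st{(Y^X)}$.
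\end{Defn}

We refer to the relation $\U \prec M$ as \emph{transfer}. By
\emph{saturation} we mean the fact that a finitely satisfiable set of
formulas, all of whose parameters lie in a single $M_n$, is satisfied
in $M$. Each $a \in \st X$ determines an ultrafilter
$u(a) = \{A \subseteq X \mid a \in \st A\}$, and each ultrafilter on
$X$ is $u(a)$ for some $a \in M_1$. Automorphisms of $M$ fix the
constants, and so map each $\st X$ onto itself and commute with each
$\st f$. The following facts are standard.

\begin{Prop}\label{prop:homog}
  Let $X, Y \in \U$, and let $a \in \st X$.
  \begin{enumerate}[(a)]
  \item If $a' \in \st X$ and $u(a) = u(a')$, then some automorphism
    of $M$ sends $a$ to $a'$.
  \item If $b \in \st Y$ is fixed by every automorphism fixing $a$,
    then $b = \st f(a)$ for some function $f \colon X \to Y$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  Every formula in one variable defines a subset of $X$, and so in (a)
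  the assignment $a \mapsto a'$ is a partial elementary map. A partial
  elementary map within $M_{n+1}$, of size at most $\abs{M_n}$, can be
  extended within $M_{n+1}$ so as to have any given element in its
  domain or its range. Iterating, a partial elementary map within
  $M_n$ extends to one within $M_{n+1}$ whose domain and range contain
  $M_n$. Doing so for all large $n$ gives the automorphism.

  For (b), applying (a) to $X \times Y$ shows that there is no
  $b' \neq b$ with $u(a,b') = u(a,b)$. By saturation there is thus
  some $R \subseteq X \times Y$ such that $b$ is the only element with
  $(a,b) \in \st R$. Take any $f$ such that $(x,f(x)) \in R$ whenever
  $x$ is in the domain of $R$.
\end{proof}

The next result is the source of all our size estimates. It is a
version of the isomorphism property of~\cite{Henson} in which some of
the sorts are held fixed. Let $\Sigma$ be a small many-sorted
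signature of finitary relations, and suppose that for certain sorts
$j$, called the \emph{base sorts}, we are given sets $B_j \in \U$. A
\emph{$\Sigma$-structure over $B$} is a $\Sigma$-structure $A$ with
sorts $A_j \in \U$, such that $A_j = B_j$ for each base sort. Its
\emph{enlargement} $\st A$ is the $\Sigma$-structure with sorts
$\st{(A_j)}$ and relations $\st R$.

\begin{Prop}\label{prop:iso}
  The $\Sigma$-structures over $B$ can be partitioned into a small set
  of classes, such that whenever $A$ and $A'$ are in the same class
  there is an isomorphism $\st A \cong \st{A'}$ which is the identity
  on every base sort.
\end{Prop}
\begin{proof}
  Let $\Sigma_0$ be a finite subsignature, and $\bar a$ a finite tuple
  from $A$ whose entries have sorts in $\Sigma_0$. Let $t_0(\bar a)$
  record the sorts of the entries, the atomic $\Sigma_0$-formulas that
  they satisfy (including equalities), and the \emph{value} of each
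  entry that has a base sort. Put
  \[
    t_{n+1}(\bar a) = \bigl(t_0(\bar a),\ \{\,t_n(\bar a b) \mid
    \text{$b$ has a sort in $\Sigma_0$}\,\}\bigr).
  \]
  By induction on $n$, the values of $t_n$ lie in a small set which
  does not depend on $A$. We classify $A$ by the family of values of
  the $t_n$ at the empty tuple, for all $n$ and $\Sigma_0$; so there
  is a small set of classes.

  Let $A$ and $A'$ be in the same class, and write
  $\bar a \sim_{n,\Sigma_0} \bar a'$ when $t_n(\bar a) = t_n(\bar a')$.
  This says that the second player wins the $n$-round
  Ehrenfeucht--Fra\"iss\'e game for $\Sigma_0$ starting from
  $(\bar a, \bar a')$, under the extra rule that elements of base
  sorts must be matched with themselves. The relation therefore
  persists on decreasing $n$ or $\Sigma_0$, and on deleting, repeating
  or permuting entries. Call a set $g$ of pairs
  $(a,a') \in \st{(A_j)} \times \st{(A'_j)}$, each tagged by its sort
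  $j$, \emph{good} if every finite tuple of pairs from $g$ satisfies
  the enlargement of $\sim_{n,\Sigma_0}$, for every $n$ and every
  $\Sigma_0$ containing the sorts involved. The empty set is good.

  Suppose that $g$ is good, lies within $M_{m+1}$ and has size at most
  $\abs{M_m}$, and that $b \in \st{(A_j)}$ lies in $M_{m+1}$. The
  goodness of $g \cup \{(b,b')\}$ is expressed by a set of formulas in
  $b'$. Any finitely many of these follow from a single one, saying
  that $\bar a b$ and $\bar a' b'$ are related by the enlargement of
  $\sim_{n,\Sigma_0}$ for some tuple $(\bar a, \bar a')$ from $g$. This
  is satisfiable by transfer, since $\bar a$ and $\bar a'$ are related
  by the enlargement of $\sim_{n+1,\Sigma_0}$. So a suitable $b'$
  exists in $M_{m+1}$. The same holds with $A$ and $A'$ interchanged,
  and unions of chains of good sets are good. Thus, as in
  Proposition~\ref{prop:homog}, we can build a good set whose domain
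  is all of $\st A$ and whose range is all of $\st{A'}$. By the case
  $n = 0$, it is an isomorphism and is the identity on the base sorts.
\end{proof}

\section{Spaces as sheaves}\label{sec:sheaves}

In this section we represent $\Top$ in a category of sheaves. The
enlargement of a space has a topology, and also a distinguished class
of sequences, the internal ones. We will need both, and so take as our
site a category of sets with these two kinds of structure.

\begin{Defn}
  An \emph{equipped space} is a topological space $Z$, not necessarily
  small, together with a set of functions $\st\N \to Z$ called
  \emph{plots}, such that:
  \begin{itemize}
  \item Every constant function is a plot;
  \item If $s$ and $t$ are plots and $J \subseteq \st\N$ is internal,
    then the \emph{splice}, which agrees with $s$ on $J$ and with $t$
    elsewhere, is a plot.
  \end{itemize}
  A morphism of equipped spaces is a continuous map which sends plots
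  to plots. We write $\T$ for the category of equipped spaces of
  cardinality at most $\abs M$.
\end{Defn}

Up to isomorphism $\T$ has only a set of objects. It has finite
limits, computed as for topological spaces, where a function into the
limit is a plot just when its projections are. A family
$(m_i \colon Z_i \to Z)$ in $\T$ is \emph{final} if $Z$ is the final
lifting of its underlying family of functions, that is, if a function
$h$ out of $Z$ is a morphism as soon as each $hm_i$ is.

\begin{Defn}
  A \emph{covering} in $\T$ is a finite, jointly surjective family
  whose pullback along any morphism is final. We write $\Sh$ for the
  category of sheaves on $\T$ for these coverings, with values in
  arbitrary sets.
\end{Defn}

Coverings are stable under pullback and composition, and so form a
pretopology. Representables are sheaves, since a compatible family of
morphisms on a covering glues to a function, which is a morphism by
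finality. So $\Sh$ is a large Grothendieck topos, and the Yoneda
embedding $y \colon \T \to \Sh$ is left exact and sends coverings to
jointly epimorphic families.

\begin{Defn}
  For $X \in \Top$, let $QX$ be the set $\st X$, with the topology
  whose basic open sets are the \emph{internal open sets}, the members
  of $\st{\Op(X)}$, and with the internal functions $\st\N \to \st X$
  as plots. With $Qf = \st f$, this gives a faithful functor
  $Q \colon \Top \to \T$.
\end{Defn}

By a \emph{finite cover} in $\Top$ we will mean a finite, jointly
surjective family $(m_i \colon X_i \to X)$ in which either every $m_i$
is an open map, or every $m_i$ is a closed embedding.

\begin{Prop}\label{prop:Q}
  The functor $Q$ is left exact, and sends finite covers to coverings.
\end{Prop}
\begin{proof}
  By transfer, $X \mapsto \st X$ preserves finite limits of sets, and
  a function from $\st\N$ into the enlargement of a finite limit is
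  internal just when its projections are. Again by transfer, each
  point of an internal open set of $\st{(X \times Y)}$ lies in a
  product of internal open sets contained in it; and the internal open
  sets of a subspace are the traces of those of the ambient space. So
  $Q$ is left exact.

  Let $(m_i \colon X_i \to X)$ be a finite cover. By transfer, the
  $Qm_i$ are jointly surjective, and are either all open maps or all
  closed embeddings. These properties pass to the pullbacks
  $\pi_i \colon Z_i \to Z$ along any $g \colon Z \to QX$, and imply
  that $Z$ carries the final topology. Now let $h$ be a function out
  of $Z$ such that each $h\pi_i$ is a morphism, and let $s$ be a plot
  of $Z$; we must show that $hs$ is a plot. As $gs$ is internal, there
  are by transfer a partition of $\st\N$ into internal sets $J_i$ and
  internal functions $t_i \colon J_i \to \st{X_i}$ with
  $\st{m_i} \circ t_i = gs$ on $J_i$. When $J_i$ is non-empty, extend
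  $(s,t_i) \colon J_i \to Z_i$ to a function $v_i$ on $\st\N$ by giving
  it one of its existing values everywhere outside $J_i$. The first
  component of $v_i$ is a splice of $s$ with a constant and the second
  is internal, so $v_i$ is a plot. Then $hs$ agrees on $J_i$ with the
  plot $h\pi_iv_i$, and is a plot by repeated splicing.
\end{proof}

Automorphisms of $M$ act on all of this. If $\sigma$ is one such and
$Z$ is an equipped space, let $Z^\sigma$ be the same topological space
with the plots $s \circ \sigma$, for $s$ a plot of $Z$. Since $\sigma$
permutes the internal subsets of $\st\N$, this is an equipped space,
and $Z \mapsto Z^\sigma$ is an automorphism of $\T$ which does not
change underlying functions. It therefore preserves coverings, and
induces an autoequivalence of $\Sh$ sending $yZ$ to $y(Z^\sigma)$.
Moreover, $\sigma$ permutes the internal open sets of $\st X$, and
satisfies $\sigma \circ s = \sigma(s) \circ \sigma$ for each internal
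$s \colon \st\N \to \st X$. So it gives isomorphisms
\begin{equation}\label{eq:sigma}
  \sigma \colon QX \to (QX)^\sigma
\end{equation}
in $\T$, natural in $X$.

\section{Definable sheaves}\label{sec:definable}

The category $\Sh$ has large hom-sets, and $yQ \colon \Top \to \Sh$ is
far from full. We now correct both faults at once by passing to a
subcategory. Throughout this section, $\theta$ is a fixed small
uncountable regular cardinal.

\begin{Defn}
  Consider the higher-order language whose \emph{types} are generated
  from a basic type for each $X \in \Top$ by forming power types
  $P\tau$ and products $\prod_{i<\alpha} \tau_i$ with
  $\alpha < \theta$. Its \emph{terms} are built from variables using
  product projections and a function symbol for each continuous map.
  Its \emph{formulas} have finitely many free variables, and are built
  from equality and membership using the usual connectives and
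  quantifiers, together with conjunctions of fewer than $\theta$
  formulas. We interpret this language in $\Sh$, sending $X$ to $yQX$
  and $f$ to $yQf$. A subobject of $\sem\tau$ is \emph{definable} if it
  is the interpretation of a formula.

  The category $\E$ has as objects the pairs $(\tau,S)$ with $S$ a
  definable subobject of $\sem\tau$. Its morphisms
  $(\tau,S) \to (\tau',S')$ are the morphisms $S \to S'$ of $\Sh$ whose
  graph is a definable subobject of $\sem{\tau \times \tau'}$. We write
  $F \colon \Top \to \E$ for the functor sending $X$ to $(X, yQX)$ and
  $f$ to $yQf$.
\end{Defn}

This is the familiar construction of the topos generated by a type
theory~\cite[Part~II]{LambekScott}, with infinite products added.

\begin{Prop}\label{prop:topos}
  The category $\E$ has power objects, and limits and colimits of all
  diagrams of size less than $\theta$. The forgetful functor
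  $\E \to \Sh$ is faithful, conservative and left exact.
\end{Prop}
\begin{proof}
  We confuse definable subobjects with formulas defining them.
  Identities, composites and inverses have definable graphs, so $\E$
  is a category and the forgetful functor is faithful and
  conservative. The equaliser in $\Sh$ of two maps with graphs $G$ and
  $G'$ is defined by $\exists z\,(G(x,z) \wedge G'(x,z))$. The product
  of a family $(\tau_i,S_i)_{i<\alpha}$ is defined in $\prod_i \tau_i$
  by $\bigwedge_i S_i(\pi_i z)$, and the map into it from $(\tau,S)$
  induced by maps with graphs $G_i$ has graph
  $S(x) \wedge \bigwedge_i G_i(x,\pi_i z)$. So $\E$ has the stated
  limits, computed as in $\Sh$. In particular its monomorphisms are
  monic in $\Sh$, and its subobjects are the definable ones. The power
  object in $\Sh$ of $(\tau,S)$ is defined in $P\tau$ by
  $\forall x\,(x \in w \to S(x))$. Its membership relation is
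  definable, and the map from $(\tau',S')$ classifying a definable
  relation $R$ has graph
  $S'(z) \wedge \forall x\,(x \in w \leftrightarrow R(x,z))$. So $\E$
  has power objects. The colimits now exist because $\E^\op$ is
  monadic over $\E$~\cite{Pare}.
\end{proof}

We will use the fact that the interpretation of a formula is invariant
under equivalences of the ambient topos, and under isomorphisms of
interpretations. By the latter we mean that a family of isomorphisms
between two interpretations of the basic types, commuting with the
function symbols, induces isomorphisms at all types, and that these
match up the two interpretations of each formula. This is an immediate
induction, and only involves those basic types and function symbols
which occur in the formula.

\begin{Prop}\label{prop:small}
  The category $\E$ has small hom-sets, and so is a topos.
\end{Prop}
\begin{proof}
  It suffices to show that, for each type $\tau$, there is only a
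  small set of definable subobjects of $\sem\tau$. As $\theta$ is
  regular, a formula $\psi$ with a free variable of type $\tau$
  mentions fewer than $\theta$ spaces and maps. Label these by
  ordinals below $\theta$, using a fixed labelling for the spaces
  which occur in $\tau$. The \emph{shape} of $\psi$ is the result of
  replacing each space and map by its label, together with a record of
  the labels of the domain and codomain of each map. Up to renaming of
  variables there is a small set of shapes, so we may restrict
  attention to formulas of one shape.

  To such a formula $\psi$, with labelled spaces $Y_j$, we associate a
  many-sorted structure $A_\psi$. Its sorts are $\N$ and, for each
  $j$, the sets $Y_j$, $\Op(Y_j)$ and $Y_j^\N$. Its relations are
  membership between $Y_j$ and $\Op(Y_j)$, the graph of evaluation
  $Y_j^\N \times \N \to Y_j$, and the graph of each labelled map. The
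  signature depends only on the shape. As base sorts we take $\N$ and
  those $Y_j$ which occur in $\tau$; these do not depend on $\psi$.

  By Proposition~\ref{prop:iso}, it is enough to show that $\psi$ and
  $\psi'$ define the same subobject whenever there is an isomorphism
  $g \colon \st{A_\psi} \to \st{A_{\psi'}}$ which is the identity on
  the base sorts. Such a $g$ provides bijections
  $g_j \colon \st{Y_j} \to \st{Y'_j}$. These match up the internal open
  sets, since $g$ preserves membership; and they match up the plots,
  since $g$ preserves evaluation and fixes $\st\N$. They are thus
  isomorphisms $QY_j \cong QY'_j$, and they commute with the labelled
  maps. By invariance, the induced automorphism of $\sem\tau$ carries
  $\sem\psi$ to $\sem{\psi'}$. But this automorphism is the identity,
  since $g_j$ is so whenever $Y_j$ occurs in $\tau$.
\end{proof}

\begin{Prop}\label{prop:full}
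  The functor $F \colon \Top \to \E$ is an embedding.
\end{Prop}
\begin{proof}
  It is faithful because $Q$ is. A morphism $FX \to FY$ is $y\phi$ for
  a unique $\phi \colon QX \to QY$ in $\T$, and we must show that
  $\phi = \st f$ for a continuous map $f$. We may assume that $X$ is
  non-empty.

  The graph of $y\phi$ is definable. Applying invariance to the
  isomorphisms~\eqref{eq:sigma} shows that $\phi\sigma = \sigma\phi$
  for each automorphism $\sigma$ of $M$. So by
  Proposition~\ref{prop:homog}(a), for any function $f \colon X \to Y$
  the truth of the equation $\phi(a) = \st f(a)$ depends only on the
  ultrafilter $u(a)$. Let $K_f$ be the set of those ultrafilters for
  which it holds, a subset of the Stone space $\beta X$. By
  Proposition~\ref{prop:homog}(b), the sets $K_f$ cover $\beta X$.

  We claim that each $K_f$ is clopen. Choose for each $p \in \beta X$
  an element $a_p \in M_1$ with $u(a_p) = p$. Any finitely many of
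  these lie in the range of an internal function $\st\N \to \st X$; so
  by saturation there is a single internal $s \colon \st\N \to \st X$
  whose range contains them all. For any internal $J \subseteq \st\N$,
  the set
  \[
    C(J) = \{\,u(s(j)) \mid j \in J\,\}
  \]
  is closed in $\beta X$. Indeed, if $p$ is in its closure, then the
  conditions $j \in J$ and $s(j) \in \st A$ for $A \in p$ are finitely
  satisfiable, and hence satisfiable. Now $\phi$ preserves plots, so
  $\phi s$ is internal, and thus so is
  $J = \{j \mid \phi(s(j)) = \st f(s(j))\}$. Since $K_f = C(J)$ and
  $\beta X \setminus K_f = C(\st\N \setminus J)$, the claim follows.

  By compactness of $\beta X$, there are therefore a finite partition
  $X = A_1 \cup \dots \cup A_n$ and functions $f_i \colon X \to Y$ such
  that $\phi$ agrees with $\st{f_i}$ on $\st{A_i}$. Then
  $\phi = \st f$, where $f$ agrees with $f_i$ on $A_i$.

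  It remains to see that $f$ is continuous. Let $V$ be an open
  neighbourhood of $f(x)$. As $\phi$ is continuous, there is an
  internal open set containing $x$ which $\st f$ maps into $\st V$. By
  transfer, there is an open set containing $x$ which $f$ maps into
  $V$.
\end{proof}

\section{Topological spaces in a topos}

We now have all that we need for our main result.

\begin{Thm}\label{thm:main}
  For every small cardinal $\theta$, there is a topos $\E$ with a
  natural numbers object, and with limits and colimits of all diagrams
  of size less than $\theta$, together with an embedding
  $F \colon \Top \to \E$ which preserves:
  \begin{enumerate}[(i)]
  \item Finite limits;
  \item Finite coproducts;
  \item The colimits which express a space as the union of finitely
    many open subspaces, or of finitely many closed ones;
  \item The coequalisers which express an open surjection as the
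    quotient by its kernel pair.
  \end{enumerate}
\end{Thm}
\begin{proof}
  We may suppose that $\theta$ is regular and uncountable, and take
  $\E$ and $F$ as in Section~\ref{sec:definable}. By
  Propositions~\ref{prop:topos} and~\ref{prop:small}, $\E$ is a topos
  with the stated limits and colimits; the countable copower of $1$ is
  a natural numbers object. By Proposition~\ref{prop:full}, $F$ is an
  embedding. By Proposition~\ref{prop:Q}, the composite of $F$ with
  $\E \to \Sh$ is left exact and sends finite covers to jointly
  epimorphic families. As $\E \to \Sh$ is faithful, conservative and
  left exact, the same is true of $F$. In a topos, a finite jointly
  epimorphic family exhibits its codomain as the colimit of its
  domains and their pairwise pullbacks. This gives (iii) and (iv). The
  empty cover shows that $F\emptyset$ is initial, and (ii) then
  follows from (iii).
\end{proof}

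Rather little about topologies was used in the proof. To make this
precise, we introduce a category which contains most of the usual
substitutes for $\Top$. An object of $\Fil$ is a set $X \in \U$ with a
collection $\Phi_X$ of filters on $X \times X$, which contains the
improper filter and is closed under refinement. A morphism is a
function $f$ such that $f \times f$ sends filters in $\Phi_X$ to
filters in $\Phi_Y$. In a limit, a filter is distinguished just when
all its projections are.

\begin{Exs}
  Each of the following categories has a left exact embedding into
  $\Fil$. For uniform or quasi-uniform spaces, take the filters which
  refine the uniformity. For convergence spaces, take those which
  refine $\dot x \times \F$ for some $\F$ converging to $x$; this
  includes limit spaces, pseudotopological spaces and pretopological
  spaces, which are closed under limits. For filter spaces, take those
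  which refine $\F \times \F$ for some Cauchy filter $\F$. For
  bornological sets, take those containing $B \times B$ for some
  bounded $B$. In each case we include the improper filter.
\end{Exs}

\begin{Prop}
  For every small cardinal $\theta$, the category $\Fil$ has a left
  exact embedding into a topos with limits and colimits of size less
  than $\theta$.
\end{Prop}
\begin{proof}
  In the definition of equipped space, replace the topology by a
  collection of filters as above. Give $QX$ the same plots as before,
  and those filters on $\st X \times \st X$ which contain all the
  members of some $\F \in \st{\Phi_X}$. Automorphisms of $M$ preserve
  this structure. Since we make no claim about covers, there are only
  three other points at which the topology was used.

  First, $Q$ is left exact. For if the projections of a filter on a
  finite limit contain internal distinguished filters, then it contains
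  the internal filter generated by their inverse images, which is
  distinguished by transfer. Second, in Proposition~\ref{prop:small}
  we replace the sort $\Op(Y_j)$ by the two sorts $P(Y_j \times Y_j)$
  and $\Phi_{Y_j}$, with their membership relations; the enlargements
  of these determine the filters of $QY_j$. Third, in
  Proposition~\ref{prop:full} we need that $f$ is a morphism if
  $\st f$ is one. Given $\F \in \Phi_X$, the image under
  $\st f \times \st f$ of the filter generated by $\st\F$ contains some
  $\G \in \st{\Phi_Y}$. So the enlargement of the image of $\F$ refines
  $\G$, and by transfer the image of $\F$ lies in $\Phi_Y$.
\end{proof}

One might suspect that all this is a formal consequence of being
topological over $\Set$ with small fibres. It is not, as the following
example shows; it is in the spirit of the example of Ad\'amek and
Koubek~\cite{AdamekKoubek} of a topological category without a
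cartesian closed topological hull.

\begin{Ex}
  Let $\X$ be the category of sets $X$ equipped with a relation
  $\rho_\lambda \subseteq X^\lambda$ for each small infinite cardinal
  $\lambda$, subject to the condition that if any $\rho_\lambda$
  contains a non-injective tuple, then all the relations are total.
  Morphisms preserve the relations. The forgetful functor to $\Set$ is
  topological, with initial liftings given by inverse image. It has
  small fibres, since $\rho_\lambda$ is empty for $\lambda > \abs X$
  unless all the relations are total.

  Let $U_\lambda$ be the set $\lambda$ with all relations empty, and
  let $X_\lambda$ be obtained from it by adding the identity tuple to
  $\rho_\lambda$. The monomorphism
  $Z \times U_\lambda \to Z \times X_\lambda$ is invertible just when
  $\rho_\lambda$ is empty in $Z$. Suppose that $F$ were a conservative
  left exact functor from $\X$ to a topos, and let
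  $p_\lambda \leqslant 1$ be the universal quantification of
  $FU_\lambda$ along $FX_\lambda \to 1$. Then $FZ \to 1$ factors through
  $p_\lambda$ just when $\rho_\lambda$ is empty in $Z$. On taking
  $Z = X_\mu$ we see that the $p_\lambda$ are all distinct, which is
  impossible.
\end{Ex}

\section{Completeness}

The topos of Theorem~\ref{thm:main} depends on the bound $\theta$. In
this section we show that some bound is unavoidable. The argument is
an intuitionistic form of Hartogs' lemma, and is akin to Hrb\'a\v
cek's proof~\cite{Hrbacek} that unrestricted saturation conflicts with
the power set axiom in nonstandard set theory.

\begin{Thm}\label{thm:incomplete}
  Let $\E$ be a topos in which the subobjects of each object form a
  complete lattice. Then there is no conservative left exact functor
  $\Top \to \E$.
\end{Thm}
\begin{proof}
  For each small uncountable cardinal $\lambda$, let $X_\lambda$ be the
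  space whose points are the finite subsets of $\lambda$, which are
  isolated, together with a point $\infty$ whose basic neighbourhoods
  are the sets $\{s \mid s \supseteq t\} \cup \{\infty\}$ for $t$
  finite. Let $U_\lambda$ be the same set with the discrete topology,
  so that $U_\lambda \to X_\lambda$ is a non-invertible monomorphism.
  Let $N = \omega + 1$ with the order topology, and for
  $\omega \leqslant \alpha < \lambda$ define a continuous map
  $f_\alpha \colon X_\lambda \to N$ by $f_\alpha(s) = \abs{s \cap \alpha}$
  and $f_\alpha(\infty) = \omega$. If $\alpha < \beta$ and
  $\alpha \in s$, then $f_\alpha(s) < f_\beta(s)$. So the equaliser of
  $f_\alpha$ and $f_\beta$ is discrete, and factors through $U_\lambda$.

  Suppose given a conservative left exact functor, and use the same
  letters for the images of these data in $\E$. Writing $\sem{f = g}$
  for an equaliser, we have a proper subobject $U_\lambda$ of
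  $X_\lambda$ such that $\sem{f_\alpha = f_\beta} \leqslant U_\lambda$
  whenever $\alpha \neq \beta$. Form the subobject
  \[
    R_\lambda = \bigvee_{\omega \leqslant \alpha \leqslant \alpha' < \lambda}
    \bigl((1,f_\alpha,f_{\alpha'}) \colon
    X_\lambda \rightarrowtail X_\lambda \times N \times N\bigr).
  \]
  The pair $(R_\lambda,U_\lambda)$ is classified by a map
  $c_\lambda \colon X_\lambda \to P(N \times N) \times \Omega$; let
  $H_\lambda$ be its image. We will show that the $H_\lambda$ are
  distinct. This is a contradiction, as they are a large family of
  subobjects of a fixed object.

  Suppose then that $H_\lambda = H_\mu$ with $\lambda < \mu$, and let
  $W$ be the pullback of $c_\lambda$ and $c_\mu$. Both of its
  projections are epimorphic. The subobjects $U_\lambda$ and $U_\mu$
  pull back to the same $U \leqslant W$, and $R_\lambda$ and $R_\mu$ to
  the same subobject of $W \times N \times N$. Write
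  $f_\alpha \colon W \to N$ for the maps coming from $X_\mu$, and
  $g_\beta \colon W \to N$ for those coming from $X_\lambda$, and put
  $e(\alpha,\beta) = \sem{f_\alpha = g_\beta}$. Joins of subobjects in a
  topos are stable under pullback, so pulling back along
  $(1,f_\alpha,f_{\alpha'})$ gives
  \begin{equation}\label{eq:match}
    W = \bigvee_{\omega \leqslant \gamma \leqslant \delta < \lambda}
    e(\alpha,\gamma) \wedge e(\alpha',\delta)
    \qquad \text{whenever } \omega \leqslant \alpha \leqslant \alpha' < \mu.
  \end{equation}
  The corresponding statement with the roles of $f$ and $g$
  interchanged also holds.

  We claim that $e(\alpha,\beta) \leqslant U$ whenever
  $\alpha \neq \beta$, and argue by induction on $\min(\alpha,\beta)$.
  The two cases being symmetric, suppose that $\beta < \alpha$. By
  \eqref{eq:match} for the pair $\beta \leqslant \alpha$, the subobject
  $e(\alpha,\beta)$ is the join of the subobjects
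  $e(\alpha,\beta) \wedge e(\beta,\gamma) \wedge e(\alpha,\delta)$ for
  $\gamma \leqslant \delta$. If $\delta \neq \beta$, such a subobject
  lies below $\sem{g_\beta = g_\delta} \leqslant U$. If
  $\gamma = \delta = \beta$, it lies below
  $\sem{f_\alpha = f_\beta} \leqslant U$. In the remaining case
  $\gamma < \beta$, and $e(\beta,\gamma) \leqslant U$ by induction. This
  proves the claim.

  Taking $\alpha = \alpha' = \lambda$ in \eqref{eq:match} now gives
  $W \leqslant \bigvee_{\gamma < \lambda} e(\lambda,\gamma) \leqslant U$.
  As $W \to X_\mu$ is epimorphic, it follows that $U_\mu = X_\mu$,
  which is false.
\end{proof}

\begin{Cor}
  If $F \colon \Top \to \E$ is a left exact embedding into a topos,
  then $\E$ is neither complete nor cocomplete, and $F$ does not
  preserve all small coproducts.
\end{Cor}
\begin{proof}
  A complete topos is cocomplete~\cite{Pare}, so in each of the three
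  cases $\E$ would have small copowers of $1$, and hence of any object
  $A$. A small family $(A_i)_{i \in I}$ of subobjects of $A$ would then
  determine a map $I \cdot A \to \Omega$, classifying a subobject whose
  image in $A$ is the join of the $A_i$.
\end{proof}

\begin{Rk}
  The proof explains why the obvious approach to
  Theorem~\ref{thm:main} fails. In the large topos of sheaves on
  $\Top$ for open covers, discrete spaces are copowers of $1$, so
  $R_\lambda$ is the image of a map between representables. Thus even
  the definable objects there have large hom-sets. In the topos of
  Theorem~\ref{thm:main}, the corresponding image also involves
  nonstandard ordinals, and the induction breaks down. By the same
  token our embedding does not preserve countable coproducts, and
  $F\N$ is larger than the natural numbers object. We do not know
  whether the embedding can be chosen to preserve countable
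  coproducts, or countable products.
\end{Rk}

\section{Grothendieck toposes}

By Theorem~\ref{thm:incomplete}, no Grothendieck topos contains $\Top$
as a full subcategory closed under finite limits. We now ask the same
question of an arbitrary topological category. Some care is needed,
since a left exact functor need not be controlled by objects of
bounded size; even for endofunctors of $\Set$, this depends on the
ambient set theory~\cite{AKT}. What we will see is that fullness
forces such control, by way of the following observation. Recall that
a poset is \emph{$\nu$-directed} if each subset of size less than
$\nu$ has an upper bound.

\begin{Prop}\label{prop:eventual}
  Let $\A$ be small, let $F \colon \C \to [\A^\op,\Set]$ be an
  embedding which preserves binary products, and let $L$ be a
  meet-semilattice in $\C$. Let $\nu$ be a small infinite regular
  cardinal exceeding the size of each $FL(a)$. Then any monotone
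  family $(\chi_i \colon X \to L)$ indexed by a $\nu$-directed poset
  has an upper bound $\chi \colon X \to L$ such that, for each
  $x \in FX(a)$,
  \[
    F\chi(x) = F\chi_i(x) \quad \text{for all sufficiently large $i$.}
  \]
\end{Prop}
\begin{proof}
  The elements $F\chi_i(x)$ form a monotone family in the semilattice
  $FL(a)$, taking fewer than $\nu$ values. Choose an index for each
  value; beyond any upper bound of these indices, the family is
  constant. The eventual value is natural in $x$, and so defines a map
  $FX \to FL$, which by fullness is some $F\chi$. As
  $F(\chi_i \wedge \chi) = F\chi_i$, we have $\chi_i \leqslant \chi$ by
  faithfulness.
\end{proof}

A category with a small dense subcategory has a limit-preserving
embedding into a presheaf category, and so the proposition applies to
embeddings into any such category. This includes every Grothendieck
topos, and every locally presentable category.

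\begin{Cor}
  No embedding of the category of Stone spaces into a category with a
  small dense subcategory preserves binary products.
\end{Cor}
\begin{proof}
  Apply Proposition~\ref{prop:eventual} with $L$ the discrete
  semilattice $\{0 < 1\}$, with $X = \nu + 1$ in the order topology,
  and with $\chi_\alpha$ the characteristic function of $[0,\alpha]$
  for $\alpha < \nu$. The upper bound $\chi$ is equal to $1$ below
  $\nu$, and so by continuity at $\nu$. But if $g \colon 1 \to X$ is
  the point $\nu$, then $\chi_\alpha g = 0$ for all $\alpha$, whence
  $F(\chi g) = F(0)$ and so $\chi g = 0$.
\end{proof}

\begin{Rk}
  The same conclusion follows for every category containing the Stone
  spaces as a full subcategory closed under binary products: for
  instance topological spaces, compactly generated spaces, locales,
  uniform spaces, condensed sets, and schemes (via spectra of Boolean
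  rings). The hypothesis on products cannot be dropped. By the
  Hedrl\'in--Ku\v cera theorem, if the measurable cardinals in $\U$
  are bounded, then $\Top$ embeds into the topos of directed
  multigraphs; see~\cite{PultrTrnkova}.
\end{Rk}

Now let $p \colon \X \to \B$ be a topological functor. A set $\G$ of
objects of $\X$ is \emph{finally dense} if every object of $\X$ is the
final lifting of the family of all maps into it from objects of $\G$.
In~\cite{Garner}, $\X$ is regarded as a category enriched in the free
quantaloid on $\B$, and final liftings become weighted colimits; in
those terms, the condition is just that $\G$ be dense. Recall that $p$
has a left adjoint $\Delta$ and a right adjoint $\nabla$, both
sections of $p$, and that $\X$ is complete and cocomplete if $\B$
is~\cite[\S21]{AHS}.

\begin{Thm}\label{thm:groth}
  Let $p \colon \X \to \B$ be a topological functor, with $\B$ a
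  Grothendieck topos. The following are equivalent:
  \begin{enumerate}[(i)]
  \item $\X$ has a left exact embedding into a Grothendieck topos;
  \item $\X$ has a left exact embedding into a category with a small
    dense subcategory;
  \item $\X$ has a small finally dense set of objects;
  \item $\X$ has a small dense subcategory;
  \item $\X$ is equivalent to a reflective subcategory of a presheaf
    category.
  \end{enumerate}
\end{Thm}
\begin{proof}
  Since $\X$ is cocomplete, (iv) implies (v); and clearly (v) implies
  (i), which implies (ii). Fix a small dense subcategory $\B_0$ of
  $\B$.

  Assume (ii), so that we have a left exact embedding
  $F \colon \X \to [\A^\op,\Set]$. For $X$ over $Z$, the unit
  $X \to \nabla Z$ is monic, and $X$ is determined up to isomorphism by
  the subobject $FX$ of $F\nabla Z$. So the fibres of $p$ are
  essentially small. Choose $\nu$ as in
  Proposition~\ref{prop:eventual} for the semilattice
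  $L = \nabla\Omega$. Call an object of $\B$ \emph{$\nu$-generated} if
  it is covered by fewer than $\nu$ maps from objects of $\B_0$, and
  let $\G$ consist of the objects of $\X$ lying over $\nu$-generated
  objects. Then $\G$ is essentially small, and we show that it is
  finally dense.

  Let $X$ lie over $Z$. The $\nu$-generated subobjects $A \leqslant Z$
  form a $\nu$-directed poset with join $Z$. Apply
  Proposition~\ref{prop:eventual} to the maps
  $\nabla\chi_A \colon \nabla Z \to \nabla\Omega$, where $\chi_A$
  classifies $A$. Their only upper bound is the constant map at
  $\top$. So each element of $F\nabla Z$ is sent to $\top$ by some
  $F\nabla\chi_A$. Let $X_A \rightarrowtail X$ be the pullback of
  $\top \colon 1 \to \nabla\Omega$ along
  $X \to \nabla Z \to \nabla\Omega$; it lies over $A$, and so belongs
  to $\G$. As $F$ preserves this pullback, $FX$ is the union of the
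  $FX_A$. Now let $X'$ be the final lifting of the family of all maps
  from $\G$ to $X$. The identity of $Z$ lifts to a monomorphism
  $X' \to X$ through which each $X_A$ factors. Thus $FX' \to FX$ is
  invertible, and hence so is $X' \to X$. This proves (iii).

  Finally, let $\G$ be small and finally dense; we show that the full
  subcategory $\mathcal D$ on $\G$ and the objects $\Delta B$, for
  $B \in \B_0$, is dense. Let $\phi \colon \X(-,X) \to \X(-,Y)$ be a
  natural transformation of presheaves on $\mathcal D$. Its restriction
  to the $\Delta B$ is induced by a unique $f \colon pX \to pY$. For
  $g \colon D \to X$ with $D \in \mathcal D$, naturality with respect to
  the maps $\Delta B \to D$ shows that $p(\phi(g)) = f \circ pg$. So
  each $f \circ pg$ lifts to $\X$, and by final density $f$ lifts to a
  map $X \to Y$. This is the unique map inducing $\phi$, and so (iv)
  holds.
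\end{proof}

\section{Subcategories of $\Top$}

We conclude by considering the alternative of shrinking $\Top$. The
convenient categories of algebraic topology~\cite{Steenrod} are
cartesian closed, and it is natural to ask whether one could be
\emph{locally} cartesian closed; the question is raised, for example,
in~\cite{nForum}. The discrete spaces and the indiscrete spaces each
form a copy of $\Set$, and we show that there is nothing beyond these.
We do not assume that limits in the subcategory agree with those in
$\Top$.

\begin{Thm}\label{thm:lccc}
  Let $\C$ be a full subcategory of $\Top$ which has finite limits and
  is locally cartesian closed. Then either every space in $\C$ is
  discrete, or every space in $\C$ is indiscrete.
\end{Thm}
\begin{proof}
  We may suppose that $\C$ is replete and contains a space which is
  not indiscrete. Idempotents split in $\C$, so it is closed under
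  retracts in $\Top$. In particular it contains the one-point space,
  and so the underlying set functor preserves its limits. Equalising
  two distinct points shows that $\emptyset \in \C$. For subobjects
  $S$ and $S'$ of an object of $\C$, there is a subobject
  $S \Rightarrow S'$ through which a map $g$ factors just when
  $g^\ast S \leqslant g^\ast S'$. A map factors through
  $\neg S = (S \Rightarrow \emptyset)$ just when its image avoids the
  points of $S$.

  Given $I, S \in \C$ and a point $0 \in I$, let $\Pi_0 S \to I$ be the
  value at $S$ of the right adjoint to pullback along
  $0 \colon 1 \to I$. Liftings of $g \colon T \to I$ to $\Pi_0 S$
  correspond to maps $g^\ast(0) \to S$. Thus $\Pi_0 S$ has a single
  point $a_t$ over each $t \neq 0$, and a point $b_v$ over $0$ for each
  $v \in S$. For $T \in \C$, a function from $T$ to the fibre over $0$
  is continuous just when the corresponding function $T \to S$ is. And
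  for each $v \in S$ there is a continuous section $\gamma_v$ with
  $\gamma_v(0) = b_v$ and $\gamma_v(t) = a_t$ for $t \neq 0$.

  We first show that every closed point of a space in $\C$ is
  isolated. Suppose that $0 \in I$ is closed but not isolated, and let
  $1$ be another point. In the product $I \times I$ in $\C$, each of
  the points $c = (0,1)$ and $d = (1,0)$ has a neighbourhood omitting
  the other. So the subobject $D = \neg(\neg c \wedge \neg d)$, whose
  points are $c$ and $d$, is discrete. Form the subobject
  \[
    Z = (\pi_2^\ast c \Rightarrow \pi_1^\ast 0) \wedge
    (\pi_2^\ast d \Rightarrow \pi_1^\ast \neg 0)
  \]
  of $I \times D$, and let $m \colon Z \to I$ be its projection, a
  continuous bijection. A map into $I$ which is constant at $0$
  factors through $m$, on pairing it with $c$; and one which avoids
  $0$ does so on pairing it with $d$. But $m$ is not invertible, since
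  otherwise the map $\pi_2 m^{-1} \colon I \to D$ would isolate $0$.

  Let $B = \Pi_0 I$, and let $\beta \colon I \to B$ be the continuous
  map $v \mapsto b_v$. Let $B' \leqslant B$ be the subobject
  $\gamma_0 \Rightarrow \gamma_0 m$. A map $g \colon T \to B$ factors
  through $B'$ just when the projection to $I$ from the pullback of
  $g$ and $\gamma_0$ factors through $m$. For $g = \beta$ this
  projection is constant at $0$, and for $g = \gamma_v$ with
  $v \neq 0$ it avoids $0$. So these maps factor through $B'$, which
  therefore contains every point of $B$. We claim that $\gamma_0$ is
  continuous as a function into $B'$. On the open set
  $I \setminus \{0\}$ it agrees with $\gamma_1$. If $V$ is an open
  neighbourhood of $b_0$ in $B'$, then $\beta^{-1}(V)$ contains some
  $v \neq 0$, as $0$ is not isolated; and then $\gamma_v^{-1}(V)$ is a
  neighbourhood of $0$ which $\gamma_0$ maps into $V$. This proves the
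  claim. Since $\C$ is full, $\gamma_0$ factors through $B'$ in $\C$.
  So the identity of $I$ factors through $m$, a contradiction.

  Now let $X \in \C$. Its $T_0$-quotient is a retract of $X$, and so
  lies in $\C$. If this were not $T_1$, it would have the Sierpi\'nski
  space as a retract, whose closed point is not isolated. So it is
  $T_1$, and therefore discrete. Taking $X$ not indiscrete, we see
  that $\C$ contains the discrete two-point space $D$. It remains to
  show that every $X \in \C$ is $T_0$. If not, then the indiscrete
  space $J = \{0,1\}$ is a retract of $X$, and we may form
  $\Pi_0 D \to J$. Its two sections show that both points over $0$ are
  topologically indistinguishable from $a_1$, and so from each other.
  A bijection from $J$ to the fibre over $0$ is therefore continuous,
  and so corresponds to a continuous bijection $J \to D$. This is
  absurd.
\end{proof}

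\end{document}
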